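\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\dot{\mathcal B}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\sn}{\mathsf n}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Decay characterization in the optimal range]{Decay characterization for partially dissipative hyperbolic systems in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
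Hyperbolic balance laws with a dissipative entropy and the Shizuta--Kawashima condition have global solutions near equilibrium. Shou, Xu and Zhang characterized their algebraic decay rates by a low-frequency $\dot B^{\sigma_1}_{p,\infty}$ condition on the data. They assumed $d\ge2$, $2\le p\le4$, $-d/p\le\sigma_1<d/p-1$, and that the equilibrium convection matrices vanish. We prove the characterization for all $d\ge1$, all $1\le p<\infty$ and
\[
-1-d/\max(p,p')\le\sigma_1\le d/p-1,
\]
under a weaker condition on the dissipative component. For $p=2$ no structural assumption is needed, and for $p\ne2$ the convection matrices need only commute. Two-sided bounds are characterized in the same range, except at the lower endpoint when $p\le2$. Counterexamples show that the lower endpoint, this exception, the commutation condition and the regularity index of the dissipative component are all sharp. The upper endpoint is the scaling index of the space in which the data are small.
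\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem formulation}
We study systems of $n$ balance laws
\begin{equation}\label{sys0}
\partial_tU+\sum_{i=1}^d\partial_iF^i(U)=G(U),\qquad U(0)=U_0,\qquad x\in\R^d,
\end{equation}
with smooth $F^i$ and $G$, near a constant equilibrium $\bar U$. The source acts on only some of the components, as in the Euler equations with damping. After a linear change of unknown, the perturbation $V=(u,v)$ splits into a conservative part $u$ and a dissipative part $v$. We ask which initial data produce a prescribed algebraic decay rate. The earlier work falls into three groups.

\begin{itemize}
\item \textbf{Sobolev framework.} Shizuta and Kawashima \cite{SK} found the coupling condition [SK], under which the dissipation reaches every component. Global existence for small data is due to Hanouzet and Natalini \cite{HN}, Yong \cite{Y}, and Kawashima and Yong \cite{KY}. Bianchini, Hanouzet and Natalini \cite{BHN} obtained the heat-kernel rates for integrable data.

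\item \textbf{Critical regularity framework.} Xu and Kawashima \cite{XK1,XK2} reached the space $B^{d/2+1}_{2,1}$ and proved decay for data in negative Besov spaces. Crin-Barat and Danchin \cite{CD1,CD2} used a damped mode and hybrid spaces, with low frequencies in $L^p$ for some $p\in[2,4]$. For the damped Euler system, existence is now known for other $p$; see \cite{ZSL} and the work of Crin-Barat and Song described there. Under further structural assumptions, Crin-Barat, Shou and Zhu \cite{CSZ} proved upper bounds for data in $\dot B^{\sigma_1}_{2,\infty}$, $-d/2\le\sigma_1<d/2$, allowing time-dependent damping.

\item \textbf{Characterization of decay.} For the incompressible Navier--Stokes equations, the energy norm is $O(t^{-\alpha})$ exactly when that of the heat flow is, for $0<\alpha\le(d+2)/4$. This is Wiegner's theorem \cite{W} and its converse \cite{Sk}. Brandolese \cite{Br} characterized two-sided bounds by the class $\cB^{\sigma_1}_{2,\infty}$ defined below, and \cite{BSXZ} treats compressible viscous flows. The closest work is that of Shou, Xu and Zhang \cite{SXZ}, who obtained such characterizations for \eqref{sys0}. Their criterion involves the effective quantity
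\begin{equation}\label{PsiSXZ}
u_0-\sum_iA^i_{12}L_2^{-1}\partial_iv_0,
\end{equation}
in the notation of Section~\ref{s2}.
\end{itemize}

The results of \cite{SXZ} exclude one space dimension and systems with $A^i_{11}\neq0$. For $p=2$ they give $L^2$ rates up to $t^{-d/4}$, whereas Wiegner's range extends to $t^{-(d+2)/4}$. Our aim is to find the actual range of validity.

\subsection{Presentation of main results}
We replace \eqref{PsiSXZ} by an exact effective quantity $\Psi_0$, of which \eqref{PsiSXZ} is the first-order approximation. For data that are small in a critical norm, Theorems \ref{T1} and \ref{T2} state that, as $t\to\infty$,
\begin{align*}
\|u(t)\|_{\BB^\sigma}\lesssim t^{-(\sigma-\sigma_1)/2}&\iff\Psi_0^\ell\in\dot B^{\sigma_1}_{p,\infty},\\
\|u(t)\|_{\BB^\sigma}\sim t^{-(\sigma-\sigma_1)/2}&\iff\Psi_0^\ell\in\cB^{\sigma_1}_{p,\infty}.
\end{align*}
The second equivalence excludes $\sigma_1=\sigma_*$ when $p\le 2$, where it is false. Here
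\[
\sigma_*=-1-\frac d{\max(p,p')},\qquad s=\frac12\Big(\sigma_1+1+\frac dp\Big),
\]
and the hypotheses compare as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & \cite[Theorems 5.1, 5.3]{SXZ} & this paper\\ \hline
dimension & $d\ge2$ & $d\ge1$\\
integrability & $2\le p\le\min(4,\frac{2d}{d-2})$ & $1\le p<\infty$\\
index of the data & $-d/p\le\sigma_1<d/p-1$ & $\sigma_*\le\sigma_1\le d/p-1$\\
index of the norm & $\sigma_1<\sigma\le d/p+1$ & $\sigma>\sigma_1$\\
matrices $A^i_{11}$ & zero & arbitrary if $p=2$, commuting otherwise\\
dissipative datum & $v_0^\ell\in\dot B^{\sigma_1+1}_{p,\infty}$ & $v_0\in X^s\cap\BB^{\sigma+1}$
\end{tabular}
\end{center}
If $V_0\in L^p$, the decay of $\|V(t)\|_{L^p}$ is characterized with no further condition on $v_0$ (Corollary \ref{C1}). For $p=2$ this gives Wiegner's full range. Theorem \ref{T3} contains the counterexamples. We do not treat $p=\infty$ or data that are large in the critical norm.

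Section \ref{s2} gives the structural assumptions. In Section \ref{s3} we decouple the linear system at low frequencies by the perturbation method familiar from \cite{BHN,MN}. We then show that for $p\ne2$ the diffusive part obeys heat-type $L^p$ bounds exactly when the $A^i_{11}$ commute. The necessity argument is adapted from Brenner \cite{Bre}.

Section \ref{s4} proves global existence. High frequencies are measured in a Wiener amalgam space, in the spirit of Kato's uniformly local spaces \cite{K}. This is what removes the restrictions on $p$. Section \ref{s5} compares the nonlinear and linear flows, as in \cite{W,Sk,SXZ}, but one dyadic block at a time. Frequency envelopes, an idea of Tao \cite{T}, handle the critical endpoint and start a bootstrap that covers the rest of the range. The nonlinear estimates are in Appendix \ref{aA} and the counterexamples in Appendix \ref{aB}.

\medskip\noindent\textbf{Notations.}
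Let $\chi$ be smooth, radial and nonincreasing, equal to $1$ for $|\xi|\le3/4$ and to $0$ for $|\xi|\ge4/3$. Put $\varphi=\chi(\cdot/2)-\chi$, $\Delta_j=\varphi(2^{-j}D)$, $S_j=\chi(2^{-j}D)$ and $f^\ell=S_0f$. All data belong to $C_0(\R^d)$, the continuous functions vanishing at infinity. The amalgam norm is
\[
\|f\|_{E^p}=\big\|\,\|f\|_{L^2(|x-y|\le1)}\big\|_{L^p_y}.
\]
Thus $E^2=L^2$, and $L^2\subset E^p$ for $p\ge2$. We set
\[
[f]_j=2^{jd/p}\|\Delta_jf\|_{L^p}\quad(j<0),\qquad [f]_0=\sum_{k\ge0}2^{k(d/2+1)}\|\Delta_kf\|_{E^p},\qquad
\|f\|_{\BB^\sigma}=\sum_{j\le0}2^{j(\sigma-d/p)}[f]_j .
\]
So $\BB^\sigma$ is $\dot B^\sigma_{p,1}$ at low frequencies, and all high frequencies count as the single block $j=0$. Let $X^\sigma=\BB^\sigma$ for $\sigma>0$, and $\|f\|_{X^0}=\|f\|_{L^p}+[f]_0$. These spaces increase with $\sigma$.

The condition $f^\ell\in\dot B^{\sigma_1}_{p,\infty}$ means that $2^{j\sigma_1}\|\Delta_jf\|_{L^p}$ is bounded for $j<0$. Following \cite{Br,SXZ}, $f^\ell\in\cB^{\sigma_1}_{p,\infty}$ means that, in addition, this quantity is bounded below by a positive constant along a sequence $j\to-\infty$ with bounded gaps.

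Finally, $\jt=(1+t^2)^{1/2}$. The constants $c,C,C_1,C_2$ depend only on the system, $d$ and $p$, unless stated otherwise. The same holds for the constants in $\lesssim$ in Sections \ref{s3} and \ref{s4}. In Section \ref{s5} the latter may also depend on the solution and on the exponents.

\section{Entropy and the [SK] condition}\label{s2}

Let $\mathcal M$ be the space of vectors orthogonal to all values of $G$, and let $n_1=\dim\mathcal M$, with $0<n_1<n$.

\begin{defn}[\cite{KY}]
A smooth function $\eta$ with positive definite Hessian $\eta''$ is an \emph{entropy} if the following hold. The matrices $(F^i)'(\eta'')^{-1}$ are symmetric. One has $G(U)=0$ exactly when $\nabla\eta(U)\in\mathcal M$. At such states $G'(\eta'')^{-1}$ is symmetric and nonpositive, with kernel $\mathcal M$.
\end{defn}

Put $V=(u,v)=O\,\eta''(\bar U)^{1/2}(U-\bar U)\in\R^{n_1}\times\R^{n-n_1}$. For a suitable orthogonal matrix $O$, system \eqref{sys0} takes the form used in \cite{BHN,SXZ}:
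\begin{equation}\label{sys}
\partial_tV+\sum_iA^i\partial_iV+LV=R^0(V)+\sum_i\partial_iR^i(V),\qquad
A^i=\begin{pmatrix}A^i_{11}&A^i_{12}\\A^i_{21}&A^i_{22}\end{pmatrix},\quad L=\begin{pmatrix}0&0\\0&L_2\end{pmatrix}.
\end{equation}
Here $A^i$ and $L_2$ are symmetric and $L_2>0$. The function $R=(R^0,\dots,R^d)$ is smooth, $R(0)=0$, $R'(0)=0$, and the first $n_1$ components of $R^0$ vanish. The Hessian of $\eta$ gives a smooth symmetric matrix $\mathcal S(V)>0$ with $\mathcal S(0)=I$ such that $\mathcal S(V)A^i(V)$ is symmetric, where $A^i(V)=A^i-(R^i)'(V)$. We write $A(\xi)=\sum_i\xi_iA^i$, and likewise for the blocks.

\begin{defn}
The \emph{[SK] condition} holds if, for every $\omega\in\mathbb S^{d-1}$, no eigenvector of $A(\omega)$ lies in $\ker L$.
\end{defn}

We use two standard consequences of [SK] \cite{SK,UKS}. There are real skew-symmetric matrices $K(\omega)$, smooth in $\omega$, with
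\begin{equation}\label{SK1}
\operatorname{Re}\langle(K(\omega)A(\omega)+L)z,z\rangle\ge c|z|^2\qquad(z\in\mathbb C^n),
\end{equation}
and
\begin{equation}\label{SK2}
|e^{-t(iA(\xi)+L)}|\le Ce^{-c|\xi|^2t/(1+|\xi|^2)}.
\end{equation}
The entropy and [SK] are assumed throughout. Our only other assumption is
\begin{equation}\label{C}
p=2,\quad\text{or the matrices }A^1_{11},\dots,A^d_{11}\text{ commute.}\tag{C}
\end{equation}
It holds for every $p$ if $d=1$, if $n_1=1$, or if all $A^i_{11}=0$.

\section{Decay character theory of the linear system}\label{s3}

\subsection{The exact effective quantity}

\begin{lemma}\label{Ldec}
Near $\xi=0$ there are analytic matrices
\[
\Lambda(\xi)=-iA_{12}(\xi)L_2^{-1}+O(|\xi|^2),\qquad\Gamma(\xi)=iL_2^{-1}A_{21}(\xi)+O(|\xi|^2)
\]
such that, with $M=iA_{11}+i\Lambda A_{21}$ and $N=L_2+iA_{22}+i\Gamma A_{12}$,
\begin{equation}\label{diag}
\begin{pmatrix}I&\Lambda\\ \Gamma&I\end{pmatrix}(iA(\xi)+L)=\begin{pmatrix}M&0\\0&N\end{pmatrix}\begin{pmatrix}I&\Lambda\\ \Gamma&I\end{pmatrix}.
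\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{diag} amounts to $iA_{12}+\Lambda(L_2+iA_{22})=M\Lambda$ and $iA_{21}+i\Gamma A_{11}=N\Gamma$. At $\xi=0$ these equations read $\Lambda L_2=0$ and $L_2\Gamma=0$. Apply the implicit function theorem.
\end{proof}

By uniqueness, $\Lambda(D)$ and $\Gamma(D)$ preserve real functions. A dyadic dilation of $x$ replaces our norms by equivalent ones. So we may assume that \eqref{diag} holds for $|\xi|\le4$, and that $|\Lambda|,|\Gamma|\le1/2$ and $N+N^*\ge c$ there. Extend $\Lambda$ and $\Gamma$ to smooth compactly supported symbols, and define the \emph{effective quantity} and the \emph{damped mode}
\begin{equation}\label{PsiZ}
\Psi=u+\Lambda(D)v,\qquad Z=v+\Gamma(D)u.
\end{equation}
Then $\Psi=(I-\Lambda\Gamma)u+\Lambda Z$ and $Z=(I-\Gamma\Lambda)v+\Gamma\Psi$. Hence, for $j<0$,
\begin{equation}\label{rel}
\begin{aligned}
{}[u]_j&\lesssim[\Psi]_j+2^j[Z]_j,&\qquad[\Psi]_j&\lesssim[u]_j+2^j[Z]_j,\\
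[v]_j&\lesssim[Z]_j+2^j[\Psi]_j,&[Z]_j&\lesssim[v]_j+2^j[\Psi]_j.
\end{aligned}
\end{equation}
If $A_{21}(\omega)$ is injective for every $\omega\in\mathbb S^{d-1}$, then $(\Gamma^*\Gamma)^{-1}\Gamma^*$ is a symbol of order $-1$ near $0$. In that case, for $j$ negative enough,
\begin{equation}\label{rel2}
2^j[\Psi]_j\lesssim[v]_j+[Z]_j.
\end{equation}
For $|\xi|\le4$, \eqref{SK2} and \eqref{diag} give the first of the bounds
\begin{equation}\label{ptw}
|e^{-tM(\xi)}|\le Ce^{-c|\xi|^2t},\qquad|\partial_\xi^\alpha e^{-tN(\xi)}|\le C_\alpha e^{-ct}.
\end{equation}
The second follows from $N+N^*\ge c$. It shows that $e^{-tN(D)}$ has norm $O(e^{-ct})$ on low-frequency functions in every $L^p$.

\subsection{$L^p$ bounds for the diffusive part}

\begin{prop}\label{Plin}
Let $1\le p<\infty$. If \eqref{C} holds, then for $j<0$
\begin{align}
\|e^{-tM(D)}\Delta_jf\|_{L^p}&\le Ce^{-c4^jt}\|\Delta_jf\|_{L^p}&&(t\ge0),\label{fwd}\\
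\|e^{tM(D)}\Delta_jf\|_{L^p}&\le C\|\Delta_jf\|_{L^p}&&(0\le t\le4^{-j}).\label{bwd}
\end{align}
If \eqref{C} fails, then $\sup_{j<0}\|e^{-4^{-j}M(D)}\Delta_j\|_{L^p\to L^p}=\infty$.
\end{prop}

\begin{proof}
Put $\lambda=2^{-j}$ and $\tau=4^jt$. Then $tM(2^j\xi)=\tau X(\xi)$, where
\[
X(\xi)=i\lambda A_{11}(\xi)+Q_\lambda(\xi).
\]
The matrix $Q_\lambda$ is bounded in $C^\infty$ on the annulus $\mathcal C=\{1/2<|\xi|<3\}$, uniformly in $\lambda$. By \eqref{ptw} we may fix $c>0$ with $|e^{-\tau X}|\le Ce^{-2c\tau}$ on $\mathcal C$ for $\tau\ge0$. Also $|e^{\tau X}|\le e^{C\tau}$, since $A_{11}$ is symmetric. This settles $p=2$.

\emph{Step 1: The commuting case.} We may assume $A_{11}(\xi)=\diag(c_k\cdot\xi)$. Let $\mathfrak M$ be the Banach algebra of Fourier transforms of finite matrix-valued measures. Its elements are multipliers on every $L^p$. The symbol $e^{i\tau\lambda A_{11}}$ is a diagonal matrix of translations. So for $\phi\in C_c^\infty(\mathcal C)$ the Dyson series gives
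\begin{equation}\label{dyson}
\|\phi e^{-\tau X}\|_{\mathfrak M}\le C_\phi e^{C_\phi|\tau|}\qquad(\tau\in\R).
\end{equation}
Taking $\phi=1$ on $\operatorname{supp}\varphi$ proves \eqref{bwd}. For \eqref{fwd} it suffices to show that
\begin{equation}\label{intg}
\int_0^\infty e^{c\tau}\|\phi e^{-\tau X}\|_{\mathfrak M}\,d\tau\le C.
\end{equation}
Indeed, by \eqref{dyson} and the semigroup law, the norm at time $\tau\ge1$ is at most $C$ times its mean over $[\tau-1,\tau]$.

The left side of \eqref{intg} is the norm of $\phi(\xi)(i\omega-c+X(\xi))^{-1}$ in the algebra $\mathfrak M$ in the variables $(\omega,\xi)\in\R^{1+d}$. This resolvent is uniformly bounded for $\xi\in\mathcal C$. Set
\[
\theta_k=\omega+\lambda c_k\cdot\xi,\qquad W=\diag\big((1+i\theta_k)^{-1}\big),\qquad Q=Q_\lambda-(1+c)I.
\]
The resolvent equals $(W^{-1}+Q)^{-1}=(I+WQ)^{-1}W$. Moreover $(I+WQ)^{-1}=I-(W^{-1}+Q)^{-1}Q$ is bounded, so $|\det(I+WQ)|\ge c_0>0$. Choose $g\in C^\infty(\mathbb C)$ with $g(z)=1/z$ for $|z|\ge c_0$. Our symbol is then
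\[
\phi(\xi)\,g(\det(I+WQ))\operatorname{adj}(I+WQ)\,W.
\]
The entries of $W$ are $(1+w_k)/2$, where $w_k=(1-i\theta_k)/(1+i\theta_k)$ has modulus one. The last expression is a smooth function of the independent variables $(w,\xi)\in\mathbb T^{n_1}\times\R^d$, with bounds uniform in $\lambda$. Its Fourier series $\sum_{l\in\mathbb Z^{n_1}}f_l(\xi)w^l$ therefore satisfies $\|f_l\|_{\mathfrak M}\le C_m\langle l\rangle^{-m}$ for every $m$.

As a function of $\theta_k$, the difference $w_k^{l_k}-(-1)^{l_k}$ has $H^1(\R)$ norm $O(|l_k|)$. So $w_k^{l_k}$ is the Fourier transform of a measure of mass $O(\langle l_k\rangle)$. Composition with the linear form $(\omega,\xi)\mapsto\theta_k$ does not increase this mass. The series thus converges in $\mathfrak M$, uniformly in $\lambda$, and \eqref{intg} follows.

\emph{Step 2: Necessity.} Suppose that $p\ne2$ and that $\varphi e^{-X}$ is bounded as an $L^p$ multiplier, uniformly in $\lambda$. Choose a ball $\Omega\subset\{\varphi=1\}$ on which the eigenvalues of $A_{11}(\xi)$ have constant multiplicities. Let $\mu(\xi)$ be one of them.

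For large $\lambda$, let $\Pi_\lambda$ be the spectral projection of $X/(i\lambda)=A_{11}+O(1/\lambda)$ onto the eigenvalues near $\mu$. Both $\Pi_\lambda$ and $Y=(X-i\lambda\mu)\Pi_\lambda$ are bounded in $C^\infty(\Omega)$ after shrinking $\Omega$, and
\[
\operatorname{tr}(e^{-X}\Pi_\lambda e^{Y})=e^{-i\lambda\mu}\operatorname{rank}\Pi_\lambda .
\]
Hence $\phi e^{-i\lambda\mu}$ is a uniformly bounded $L^p$ multiplier for each $\phi\in C_c^\infty(\Omega)$.

Fix $\xi_0\in\Omega$, replace $\xi$ by $\xi_0+\lambda^{-1/2}\xi$, remove the affine part of the phase, and let $\lambda\to\infty$. We find that $e^{-iq(\xi)}$ is an $L^p$ multiplier, where $q(\xi)=\frac12\mu''(\xi_0)\xi\cdot\xi$. By duality we may assume $p<2$. By scaling, the multipliers $e^{-itq}$, $t>0$, all have the same norm. Applied to a Gaussian they give an $L^p$ norm of order $t^{(1/p-1/2)\operatorname{rank}q}$. So $q=0$.

Thus every eigenvalue is affine on $\Omega$, and hence linear by homogeneity. The characteristic polynomial of $A_{11}(\xi)$ then splits into linear factors for all $\xi$. By the Motzkin--Taussky theorem \cite{MT}, symmetric matrices with this property commute.
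\end{proof}

\section{Global existence}\label{s4}

\begin{theorem}\label{T0}
Let $d\ge1$ and $1\le p<\infty$, and assume \eqref{C}. There is $\eps_0>0$ with the following property. If
\begin{equation}\label{small}
\mathcal E_0:=\sup_{j\le0}2^{-j}[u_0]_j+\|v_0\|_{\BB^{d/p}}\le\eps_0,
\end{equation}
then \eqref{sys} has a unique global Lipschitz solution with datum $V_0$. It satisfies $V(t)\in C_0(\R^d)$ and
\begin{equation}\label{crit}
\|V(t)\|_{\BB^{d/p}}\le C\mathcal E_0\jt^{-1/2}.
\end{equation}
\end{theorem}

Condition \eqref{small} asks that $u_0^\ell$ be small in $\dot B^{d/p-1}_{p,\infty}$, whereas \cite[Theorem 4.1]{SXZ} uses $\dot B^{d/p-1}_{p,1}$. This allows small integrable data of nonzero mass in dimension one.

Given a solution, we set
\begin{gather*}
b_j=[V]_j\quad(j\le0),\qquad b=\sum_{j\le0}b_j=\|V\|_{\BB^{d/p}},\\
\psi_j=[\Psi]_j,\quad z_j=[Z]_j,\quad r_j=[R(V)]_j,\quad a_j=2^{-j}\psi_j(0)\qquad(j<0).
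\end{gather*}
For the high frequencies we set $a_0=\psi_0=0$, $z_0=b_0$ and $r_0=\sum_{j\ge0}2^{j(d/2+1)}\|F_j\|_{E^p}$, where
\begin{equation}\label{Fj}
F_j=\Delta_jR^0(V)+\sum_i\big(\Delta_j\partial_iR^i(V)-(R^i)'(V)\partial_i\Delta_jV\big).
\end{equation}
Finally, $\zeta_j=z_j(0)$. By \eqref{PsiZ} and \eqref{rel},
\begin{equation}\label{data}
b_j\lesssim\psi_j+z_j,\qquad\zeta_j\lesssim[v_0]_j+4^ja_j\quad(j<0),\qquad\sup_ja_j+\sum_j\zeta_j\lesssim\mathcal E_0.
\end{equation}
The quantities $r_j$ are estimated in Lemma \ref{LA}.

\begin{lemma}\label{Lblock}
Let $V$ be a Lipschitz solution on $[0,T)$, with $V(t)\in C_0$ and $\sup_tb(t)$ small. Then
\begin{align}
\psi_j(t)&\lesssim2^je^{-c4^jt}a_j+2^j\int_0^te^{-c4^j(t-\tau)}r_j\,d\tau&&(j<0),\label{B1}\\
a_j&\le C_1\Big(2^{-j}\psi_j(t)+\int_0^tr_j\,d\tau\Big)&&(j<0,\ t\le4^{-j}),\label{B2}\\
z_j(t)&\lesssim e^{-ct}\zeta_j+\int_0^te^{-c(t-\tau)}r_j\,d\tau&&(j\le0),\label{B3}\\
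\|Z^\ell(t)\|_{L^p}&\lesssim e^{-ct}\|Z^\ell(0)\|_{L^p}+\int_0^te^{-c(t-\tau)}b\,\|V\|_{L^p}\,d\tau.&&\label{B4}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Low frequencies.} Let $f$ be the right side of \eqref{sys}. By \eqref{diag}, at low frequencies
\[
\partial_t\Psi+M(D)\Psi=(I,\Lambda(D))f,\qquad\partial_tZ+N(D)Z=(\Gamma(D),I)f.
\]
Since $\Lambda(0)=0$ and the first block of $R^0$ vanishes, $[(I,\Lambda(D))f]_j\lesssim2^jr_j$. Duhamel's formula, \eqref{ptw} and Proposition \ref{Plin} give all the assertions except \eqref{B3} for $j=0$.

\emph{Step 2: High frequencies.} Fix a real Schwartz function $w$ with spectrum in $\{|\xi|\le1/4\}$ and $w\ge1$ on the unit ball. For $0<\nu\le1$ put
\[
w_y(x)=w(\nu(x-y)),\qquad\|f\|_\nu=\big\|\,\|w_yf\|_{L^2}\big\|_{L^p_y}.
\]
A Schwartz function is dominated by a summable combination of indicators of unit balls. Hence $\|\cdot\|_\nu$ is equivalent to $\|\cdot\|_{E^p}$ for each $\nu$, and
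\begin{equation}\label{win}
\big\|\,\|f\nabla w_y\|_{L^2}\big\|_{L^p_y}\le C\nu\|f\|_\nu
\end{equation}
with $C$ independent of $\nu$.

For $j\ge0$, the function $Y=w_y\Delta_jV$ has spectrum in $\{2^{j-1}\le|\xi|\le3\cdot2^j\}$. It solves
\[
\partial_tY+\sum_iA^i(V)\partial_iY+LY=H:=w_yF_j+\sum_i(\partial_iw_y)A^i(V)\Delta_jV.
\]
Let $\mathcal K(\xi)=-i|\xi|^{-1}K(\xi/|\xi|)$, a Hermitian matrix. For small $\beta>0$ define
\[
\mathcal L=\langle\mathcal S(V)Y,Y\rangle_{L^2}+\beta\langle\mathcal K(D)Y,Y\rangle_{L^2}\sim\|Y\|_{L^2}^2.
\]
We have $|V|+|\nabla V|+|\partial_tV|\lesssim b$ and $\|\nabla Y\|_{L^2}\|\mathcal K(D)Y\|_{L^2}\lesssim\|Y\|_{L^2}^2$. Integration by parts in the first term of $\mathcal L$, and \eqref{SK1} in the second, give
\[
\mathcal L'\le-2(1-\beta)\langle LY,Y\rangle-2c\beta\|Y\|^2+C\beta\|LY\|\|Y\|+Cb\|Y\|^2+C\|H\|\|Y\|,
\]
with all norms in $L^2$. For $\beta$ small, and then $b$ small, this yields $\mathcal L'+c\mathcal L\lesssim\|H\|\mathcal L^{1/2}$. Integrate in time, take the $L^p_y$ norm and use \eqref{win}:
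\[
\|\Delta_jV(t)\|_\nu\le Ce^{-ct}\|\Delta_jV_0\|_\nu+C\int_0^te^{-c(t-\tau)}\big(\|F_j\|_\nu+\nu\|\Delta_jV\|_\nu\big)d\tau.
\]
The constants do not depend on $\nu$ or $j$. For a fixed small $\nu$, Gronwall's lemma removes the last term. Multiply by $2^{j(d/2+1)}$ and sum over $j\ge0$.
\end{proof}

Let $\gamma=d/(2p)$. The \emph{envelope} of a bounded nonnegative sequence $(x_j)_{j\le0}$ is
\[
\tilde x_j=\sup_{k\le0}2^{-\gamma|j-k|}x_k.
\]
It satisfies $x_j\le\tilde x_j\le2^{\gamma|j-k|}\tilde x_k$, and it is its own envelope.

\begin{lemma}\label{Lenv}
Let $V$ be as in Lemma \ref{Lblock}, with $T<\infty$ and $b(t)\le\eps\jt^{-1/2}$ for a small $\eps$. Then $n_j=\int_0^Tr_j\,dt$ satisfies
\begin{equation}\label{env}
\tilde n_j\le C\eps(\tilde a_j+\tilde\zeta_j).
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_\tau^\infty\jt^{-1/2}e^{-c4^j(t-\tau)}dt\lesssim2^{-j}$. So \eqref{B1} and \eqref{B3} give
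\[
\int_0^T\jt^{-1/2}b_j\,dt\lesssim a_j+\zeta_j+n_j.
\]
By Lemma \ref{LA}(i),
\[
n_j\lesssim\eps\sum_k2^{-2\gamma|j-k|}(a_k+\zeta_k+n_k)\lesssim\eps(\tilde a_j+\tilde\zeta_j+\tilde n_j).
\]
The sequence $(n_j)$ is bounded because $r_j\lesssim b^2$. Take envelopes and absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T0}]
First let $V_0$ be a Schwartz function. By the classical theory \cite{K,Ma}, there is a smooth solution, which continues as long as it remains small in $W^{1,\infty}$. Energy estimates for $x^\alpha\partial^\beta V$ show that it stays in the Schwartz class. In particular $b$ is continuous.

Suppose that $b(t)\le\eps\jt^{-1/2}$ on $[0,T)$. Then $a_j+n_j\lesssim\mathcal E_0$ by \eqref{data} and \eqref{env}. Splitting the integral in \eqref{B1} at $t/2$ gives
\begin{equation}\label{split}
\psi_j(t)\lesssim2^je^{-c4^jt}(a_j+n_j)+2^j\int_{t/2}^te^{-c4^j(t-\tau)}r_j\,d\tau.
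\end{equation}
We shall often use
\begin{equation}\label{sum}
\sum_{j<0}2^{j\rho}e^{-c4^jt}\le C_\rho\jt^{-\rho/2}\qquad(\rho>0).
\end{equation}
Since $\sum_jr_j\lesssim b^2$, summing \eqref{split} and \eqref{B3} gives
\[
b(t)\lesssim\mathcal E_0\jt^{-1/2}+\int_{t/2}^t\langle t-\tau\rangle^{-1/2}b^2\,d\tau+\int_0^te^{-c(t-\tau)}b^2\,d\tau\lesssim(\mathcal E_0+\eps^2)\jt^{-1/2}.
\]
Take $\eps$ to be a large fixed multiple of $\mathcal E_0$. A continuity argument gives a global solution satisfying \eqref{crit}.

For general data, take a real Schwartz function $\phi$ with compact spectrum and $\phi(0)=1$. The functions $\phi(x/\rho_l)\sum_{|j|\le l}\Delta_jV_0$ are Schwartz. If $\rho_l\to\infty$ fast enough, they converge uniformly to $V_0$, and their norms \eqref{small} are at most $C\mathcal E_0$. Here we use $p<\infty$. The corresponding solutions are uniformly Lipschitz, so a subsequence converges locally uniformly to a solution. It satisfies \eqref{crit} by Fatou's lemma.

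Finally, the energy estimate in cones gives, for two Lipschitz solutions on $[0,T]$,
\begin{equation}\label{cone}
\|(V-V')(t)\|_{L^2(|x-y|\le1)}\le C_T\|V_0-V_0'\|_{L^2(|x-y|\le C_T)},
\end{equation}
where $C_T$ depends on $T$ and on the two solutions. This proves uniqueness. With $V'=0$ it also shows that $V(t)\in C_0$.
\end{proof}

From now on $V$ is this solution and $n_j=\int_0^\infty r_j\,dt$. Letting $T\to\infty$ in \eqref{env}, we have
\begin{equation}\label{env2}
\tilde n_j\le C\eps_0(\tilde a_j+\tilde\zeta_j).
\end{equation}

\section{Sharp characterization of large-time asymptotics}\label{s5}

We keep the assumptions of Theorem \ref{T0}, with $\eps_0$ decreased if necessary. It will not depend on $\sigma$, on $\sigma_1$, or on any further norm of the data. For $\sigma_*\le\sigma_1\le d/p-1$ put
\[
\delta=\frac dp-1-\sigma_1\in\Big[0,\min\Big(d,\frac{2d}p\Big)\Big],\qquad s=\frac dp-\frac\delta2\ge0.
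\]
Then $\Psi_0^\ell\in\dot B^{\sigma_1}_{p,\infty}$ means $a_j\lesssim2^{j\delta}$. Note that $\delta=d$ exactly when $p\le2$ and $\sigma_1=\sigma_*$.

\begin{theorem}[Upper bound]\label{T1}
Let $\sigma_*\le\sigma_1\le d/p-1$, $\sigma>\sigma_1$ and $v_0\in X^s\cap\BB^{\sigma+1}$. Then
\[
\|u(t)\|_{\BB^\sigma}=O(t^{-(\sigma-\sigma_1)/2})\ \text{ as }t\to\infty\iff\Psi_0^\ell\in\dot B^{\sigma_1}_{p,\infty}.
\]
In that case $[V(t)]_0$ decays faster than every power of $t$, and
\begin{equation}\label{up}
\|u(t)\|_{\BB^\sigma}+\jt\|v(t)\|_{\BB^{\sigma+1}}\lesssim\jt^{-(\sigma-\sigma_1)/2}\qquad(t\ge0).
\end{equation}
\end{theorem}

\begin{theorem}[Upper and lower bounds]\label{T2}
Under the same assumptions, suppose that $\sigma_1>\sigma_*$ or $p>2$. Then
\[
\|u(t)\|_{\BB^\sigma}\sim t^{-(\sigma-\sigma_1)/2}\ \text{ for large }t\iff\Psi_0^\ell\in\cB^{\sigma_1}_{p,\infty}.
\]
If these conditions hold, $\sigma_1<d/p-1$, and all $A_{21}(\omega)$ are injective, then also $\|v(t)\|_{\BB^{\sigma+1}}\sim t^{-(\sigma-\sigma_1)/2-1}$ for large $t$.
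\end{theorem}

\begin{coro}\label{C1}
Let $V_0\in L^p$ and $0<\alpha\le\frac12\big(1+d/\max(p,p')\big)$. Then
\[
\|V(t)\|_{L^p}=O(t^{-\alpha})\iff\Psi_0^\ell\in\dot B^{-2\alpha}_{p,\infty},\qquad
\|V(t)\|_{L^p}\sim t^{-\alpha}\iff\Psi_0^\ell\in\cB^{-2\alpha}_{p,\infty}.
\]
In the second equivalence the largest value of $\alpha$ is excluded when $p\le2$.
\end{coro}

\begin{theorem}[Optimality]\label{T3}
Let $d\ge1$ and $1\le p<\infty$. There is a system with an entropy, the [SK] condition and $A^i_{11}=0$ for which the following hold, with $\sigma=d/p$ and arbitrarily small $\mathcal E_0$.
\begin{enumerate}
\item[(a)] If $\sigma_1<\sigma_*$, both implications of Theorem \ref{T1} fail, even for $v_0\in L^p$ with spectrum in an annulus.
\item[(b)] If $p\le2$ and $\sigma_1=\sigma_*$, both implications of Theorem \ref{T2} fail, even for Schwartz data.
\item[(c)] If $\sigma_*\le\sigma_1<d/p-1$ and $s'>s$, both implications of Theorem \ref{T1} fail when $X^s$ is replaced by $X^{s'}$.
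\end{enumerate}
Moreover, for any matrices $A^i$ and $L$ as in Section \ref{s2}:
\begin{enumerate}
\item[(d)] If \eqref{C} fails, then for every $\sigma_1\le d/p-1$ and $\sigma>\sigma_1$, the ``if'' part of Theorem \ref{T1} fails for the linear system $R=0$, even with $v_0=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Three comments relate these statements to earlier ones.
\begin{itemize}
\item Suppose, as in \cite{SXZ}, that $v_0^\ell\in\dot B^{\sigma_1+1}_{p,\infty}$ with $-d/p\le\sigma_1<d/p-1$. Then $v_0\in X^s\cap\BB^{\sigma+1}$ for every $\sigma>\sigma_1$. Since $\Lambda(\xi)+iA_{12}(\xi)L_2^{-1}=O(|\xi|^2)$, one may replace $\Psi_0$ by $u_0$ in Theorem \ref{T1} and by \eqref{PsiSXZ} in Theorem \ref{T2}. If $A_{11}=0$, then [SK] makes $A_{21}(\omega)$ injective. Together with Remark \ref{RL2}, this recovers \cite[Theorems 5.1 and 5.3]{SXZ}.
\item For $p=2$ and $d\ge2$, smallness in $H^m$ with $m>d/2+1$ implies \eqref{small}. So Corollary \ref{C1} applies to the classical solutions of \cite{Y,KY}, for $0<\alpha\le(d+2)/4$.
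\item For $\sigma_1>d/p-1$ nothing is left to characterize under \eqref{small}. The upper bound always holds, by Theorem \ref{T1} at $\sigma_1=d/p-1$, and the lower bound never does.
\end{itemize}
\end{remark}

\subsection{Control of the nonlinear correction}

\begin{lemma}\label{Ldecay}
Suppose that $a_j+n_j\lesssim2^{j\delta}$. If $\sigma\ge0$, $\sigma>\sigma_1$ and $v_0\in X^\sigma$, then
\[
\|V(t)\|_{X^\sigma}\lesssim\jt^{-(\sigma-\sigma_1)/2}.
\]
\end{lemma}

\begin{proof}
Write $y_\sigma=\|V\|_{X^\sigma}$ and $\alpha=(\sigma-\sigma_1)/2$. By \eqref{rel}, $V_0$ and $Z^\ell(0)$ belong to $X^\sigma$.

We first check that $y_\sigma$ is locally bounded. For $\sigma\ge d/p$ this follows from \eqref{crit}, and for $\sigma=0$ from \eqref{cone} with $V'=0$. For $0<\sigma<d/p$, let $\omega_j=\min(2^{j(\sigma-d/p)},l)$. Lemma \ref{LA}(i) gives $\sum\omega_jr_j\lesssim\sum\omega_jb_j$, uniformly in $l\ge1$. Apply \eqref{B1}, \eqref{B3} and Gronwall's lemma to $\sum\omega_jb_j$, and let $l\to\infty$.

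Now let $0\le\theta\le\min(\sigma,1/2)$. Multiply \eqref{split} by $2^{j(\sigma-d/p)}$ and sum, using \eqref{sum} and the supremum bound in Lemma \ref{LA}(ii) at the index $\sigma-\theta$. For the damped part use \eqref{B3}, and also \eqref{B4} if $\sigma=0$. This gives
\begin{equation}\label{ysig}
y_\sigma(t)\le C_*\jt^{-\alpha}+C'\int_{t/2}^t\langle t-\tau\rangle^{-\frac{1+\theta}2}b\,y_{\sigma-\theta}\,d\tau+C_*\int_0^te^{-c(t-\tau)}b\,y_{\sigma-\theta}\,d\tau.
\end{equation}
The constant $C_*$ may depend on the solution and the exponents. When $\theta=0$ and $\sigma\le d/p$, the constant $C'$ depends only on the system, $d$ and $p$.

Let $\sigma\le d/p$ and take $\theta=0$. Put $\bar y(t)=\sup_{\tau\le t}\langle\tau\rangle^\alpha y_\sigma(\tau)$. Since $\alpha\le(d+1)/2$, \eqref{crit} and \eqref{ysig} give
\[
\jt^\alpha y_\sigma(t)\le C_*+\big(C\eps_0+C_*\jt^{-1/2}\big)\bar y(t),
\]
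with a new $C_*$. The bracket is at most $1/2$ for large $t$, so $\bar y$ is bounded.

For $\sigma>d/p$, argue by induction in steps $\theta\in(0,1/2]$. If $y_{\sigma-\theta}\lesssim\jt^{-\alpha+\theta/2}$, then both integrals in \eqref{ysig} are $O(\jt^{-\alpha})$.
\end{proof}

The next proposition serves both directions of Theorem \ref{T1}.

\begin{prop}\label{Pboot}
Let $v_0\in X^s$ and let $C_2$ be a fixed constant. Suppose that, for some $C_*<\infty$,
\begin{equation}\label{hyp}
a_j\le C_*2^{j\delta}+C_2n_j\qquad(j<0).
\end{equation}
Then $a_j+n_j\lesssim2^{j\delta}$. If $0<\delta<d$, then $n_j=o(2^{j\delta})$ as $j\to-\infty$.
\end{prop}

\begin{proof}
For $\delta=0$, use \eqref{data} and \eqref{env2}. Let $\delta>0$ and put $\delta'=\min(\gamma,\delta/2,2)$. Since $v_0\in X^s$, \eqref{data} gives $\zeta_j\lesssim2^{j\delta'}$. Insert \eqref{hyp} in \eqref{env2} and absorb the term $CC_2\eps_0\tilde n_j$. We obtain
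\begin{equation}\label{ind}
a_j+n_j\lesssim2^{j\delta'}.
\end{equation}

Now suppose that \eqref{ind} holds for some $\delta'\in(0,\delta]$. Put $\delta''=\min(\delta,3\delta'/2)$ and $s''=d/p-\delta''/2\ge s$. Lemma \ref{Ldecay}, applied with $\delta'$ in place of $\delta$, gives
\[
\|V(t)\|_{X^{s''}}^2\lesssim\jt^{-(1+\delta'-\delta''/2)}\le\jt^{-1-\delta'/4}.
\]
This is integrable, so $n_j\lesssim2^{j\delta''}$ by Lemma \ref{LA}(iii). By \eqref{hyp}, estimate \eqref{ind} then holds with $\delta''$. After finitely many steps we reach $\delta'=\delta$.

At that stage $2^{-j\delta}r_j(t)\lesssim\jt^{-1-\delta/4}$. If $\delta<d$, the left side tends to $0$ for each $t$, by Lemma \ref{LA}(iii). Dominated convergence gives the last assertion.
\end{proof}

\subsection{Sufficient conditions for decay}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{T1}]
Condition \eqref{hyp} holds, so $a_j+n_j\lesssim2^{j\delta}$. Fix $m>0$ and put
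\[
x=2^j\jt^{1/2},\qquad\Theta(x)=\min(x^\delta,x^{-m}).
\]
Lemmas \ref{Ldecay} and \ref{LA} give the two bounds
\[
r_j\lesssim2^{j\delta}\|V\|_{X^s}^2\lesssim2^{j\delta}\jt^{-1-\delta/2},\qquad r_j\lesssim2^{-jm}b\,\|V\|_{X^{d/p+m}}\lesssim2^{-jm}\jt^{-1-\delta-m/2}.
\]
That is, $r_j(t)\lesssim\jt^{-1-\delta}\Theta(x)$. Inserting this in \eqref{split} and \eqref{B3} yields
\begin{equation}\label{pt}
\psi_j(t)\lesssim\jt^{-(1+\delta)/2}x\,\Theta(x),\qquad z_j(t)\lesssim e^{-ct}\zeta_j+\jt^{-1-\delta}\Theta(x).
\end{equation}
For $j=0$ this is the rapid decay of $[V]_0$.

Take $m$ large. The sums of $x^{\sigma-d/p+1}\Theta(x)$ and $x^{\sigma-d/p+3}\Theta(x)$ over $j$ are bounded uniformly in $t$, because $\sigma-d/p+1+\delta=\sigma-\sigma_1>0$. Also $\sum2^{j(\sigma+1-d/p)}\zeta_j<\infty$, because $v_0\in\BB^{\sigma+1}$. Hence
\begin{equation}\label{sums}
\sum_j2^{j(\sigma-d/p)}\psi_j+\jt\sum_j2^{j(\sigma+1-d/p)}(2^j\psi_j+z_j)\lesssim\jt^{-(\sigma-\sigma_1)/2}.
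\end{equation}
By \eqref{rel}, this proves \eqref{up}.
\end{proof}

For Theorem \ref{T2}, put $\sa_j=2^{-j\delta}a_j=2^{j\sigma_1}\|\Delta_j\Psi_0\|_{L^p}$ and $\sn_j=2^{-j\delta}n_j$. Suppose that $(\sa_j)$ is bounded and $\delta<d$. Then
\begin{equation}\label{key}
\sn_j\le C\eps_0\tilde\sa_j+o(1)\qquad(j\to-\infty).
\end{equation}
For $\delta>0$ this follows from Proposition \ref{Pboot}. For $\delta=0$ it follows from \eqref{env2}, since $\zeta_j\to0$ implies $\tilde\zeta_j\to0$.

We also need the equivalence
\begin{equation}\label{calB}
\Psi_0^\ell\in\cB^{\sigma_1}_{p,\infty}\iff\inf_j\tilde\sa_j>0.
\end{equation}
The direct implication is clear. Conversely, suppose that the infimum is positive. For each $j$ choose $k$ with $2^{-\gamma|j-k|}\sa_k\ge\tilde\sa_j/2$. Since $(\sa_k)$ is bounded, there is a fixed $J$ such that
\begin{equation}\label{good}
|j-k|\le J,\qquad\sa_k\gtrsim1,\qquad\tilde\sa_k\le2^{\gamma|j-k|}\tilde\sa_j\le2\sa_k.
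\end{equation}
The first two properties prove \eqref{calB}.

\begin{proof}[Proof of the ``if'' part of Theorem \ref{T2}]
For every large $t$ there is $k$ as in \eqref{good} with $4^{-2J-1}\le4^kt\le1$. By \eqref{B2} and \eqref{key},
\[
C_12^{-k(1+\delta)}\psi_k(t)\ge\sa_k-C_1\sn_k\ge(1-2CC_1\eps_0)\sa_k-o(1)\gtrsim1.
\]
Thus $\psi_k(t)\gtrsim t^{-(1+\delta)/2}$, while $z_k(t)\lesssim t^{-1-\delta}$ by \eqref{pt}. By \eqref{rel}, $[u(t)]_k\gtrsim t^{-(1+\delta)/2}$. If $\delta>0$ and \eqref{rel2} applies, then also $[v(t)]_k\gtrsim t^{-1-\delta/2}$. Since $2^k\sim t^{-1/2}$, this single block gives the stated lower bounds. The upper bounds are \eqref{up}.
\end{proof}

\subsection{Necessary conditions for decay}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{T1}]
At the time $t=4^{-j}$, for $j$ negative enough, the assumed decay gives $2^{-j}[u(t)]_j\lesssim2^{j\delta}$. By \eqref{B2}, \eqref{rel} and \eqref{B3},
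\[
a_j\le C\big(2^{-j}[u(t)]_j+z_j(t)+n_j\big)\le C_*2^{j\delta}+Ce^{-c4^{-j}}\zeta_j+C_2n_j.
\]
Here $C_2$ depends only on the system, $d$ and $p$. So \eqref{hyp} holds, and Proposition \ref{Pboot} gives $a_j\lesssim2^{j\delta}$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{T2}]
By Theorem \ref{T1}, the sequence $(\sa_j)$ is bounded and \eqref{pt} holds. Suppose that $\Psi_0^\ell\notin\cB^{\sigma_1}_{p,\infty}$. By \eqref{calB}, there are $j_l\to-\infty$ with $\tilde\sa_{j_l}\to0$. For each fixed $i\in\mathbb Z$, \eqref{key} then gives $\sa_{j_l+i}+\sn_{j_l+i}\to0$.

By \eqref{B1}, $\psi_j(t)\lesssim2^{j(1+\delta)}(\sa_j+\sn_j)$ for all $t$. So, with $t_l=4^{-j_l}$,
\[
t_l^{(\sigma-\sigma_1)/2}\,2^{(j_l+i)(\sigma-d/p)}\psi_{j_l+i}(t_l)\to0\qquad(l\to\infty).
\]
By \eqref{pt}, these terms are dominated by a multiple of $2^{i(\sigma-d/p+1)}\Theta(2^i)$, which is summable in $i$. Their sum therefore tends to $0$. The contribution of the $z_j$ to $\|u\|_{\BB^\sigma}$ is $O(t^{-(\sigma-\sigma_1)/2-1})$, by \eqref{rel} and \eqref{sums}. Hence $t_l^{(\sigma-\sigma_1)/2}\|u(t_l)\|_{\BB^\sigma}\to0$, which contradicts the lower bound.
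\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Put $\sigma_1=-2\alpha$ and $\sigma=0$. We have $v_0\in X^0$. If $\sigma_1>d/p-1$, Lemma \ref{Ldecay} with $\delta=0$ shows that both sides of the first equivalence are true and both sides of the second are false.

Let $\sigma_1\le d/p-1$, so that $v_0\in X^s\cap\BB^1$. The $L^p$ upper bound follows from Proposition \ref{Pboot} and Lemma \ref{Ldecay}. The proofs of necessity in Theorem \ref{T1} and of the lower bound in Theorem \ref{T2} use only one block of $u$ at a time. They remain valid because $\|\Delta_ju\|_{L^p}\lesssim\|V\|_{L^p}$.

Finally, when the upper bound holds, \eqref{B4} and \eqref{pt} give $\|v(t)\|_{L^p}\lesssim t^{-\alpha-1/2}$. Since $\|u\|_{L^p}\lesssim\|u\|_{\BB^0}$, a two-sided bound for $\|V\|_{L^p}$ implies one for $\|u\|_{\BB^0}$, and Theorem \ref{T2} applies.
\end{proof}

\appendix

\section{Analysis tools in Besov spaces}\label{aA}

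The space $E^p$ is a translation-invariant Banach lattice. So convolution with $L^1$ functions and multiplication by $L^\infty$ functions are bounded on it. Splitting convolution kernels over unit balls gives two further facts. The norms of $E^p$ and $L^p$ are equivalent on functions with spectrum in a fixed ball, and
\[
\|\Delta_jf\|_{L^q}\lesssim2^{jd/2}\|\Delta_jf\|_{E^p}\qquad(j\ge0,\ q\ge p).
\]
With Bernstein's inequality \cite[Lemma 2.1]{BCD}, these imply
\begin{equation}\label{emb}
\|f\|_{W^{1,\infty}}\lesssim\|f\|_{\BB^{d/p}},\qquad\|f\|_{L^q}\lesssim\|f\|_{X^{d/p-d/q}}\quad(q\ge p),\qquad\|f\|_{X^0}\sim\|f\|_{E^p}+[f]_0.
\end{equation}

\begin{lemma}\label{LA}
Let $V\in C_0$ with $b=\|V\|_{\BB^{d/p}}$ small. Define $b_j$ and $r_j$, $j\le0$, as in Section \ref{s4}.
\begin{enumerate}
\item[(i)] For every $m>0$, with $\kappa_m(l)=\min(2^{ld/p},2^{-ml})$,
\[
r_j\le C_m\,b\sum_{k\le0}\kappa_m(j-k)b_k.
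\]
\item[(ii)] For $\sigma\ge0$, we have $\sup_j2^{j(\sigma-d/p)}r_j\le C_\sigma b\|V\|_{X^\sigma}$, with $C_\sigma$ bounded for $0\le\sigma\le d/p$. For $\sigma>0$ the supremum may be replaced by the sum, with another constant depending on $\sigma$.
\item[(iii)] Let $0\le\delta\le\min(d,2d/p)$ and $V\in X^s$, where $s=d/p-\delta/2$. Then $r_j\le C_\delta2^{j\delta}\|V\|_{X^s}^2$. If $\delta<d$, then $2^{-j\delta}r_j\to0$ as $j\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Meyer's telescoping series (see \cite[Section 2.6]{BCD}):
\[
R(V)=\sum_{k\in\mathbb Z}g_k\Delta_kV,\qquad g_k=\int_0^1R'(S_kV+\theta\Delta_kV)\,d\theta.
\]
Put $\mu_k=\sum_{l\le\min(k,0)}b_l\le b$. Since $R'(0)=0$, the chain rule and \eqref{emb} give, for integers $l\ge0$,
\begin{equation}\label{gk}
\|\nabla^lg_k\|_{L^\infty}\le C_l2^{kl}\mu_k,\qquad\|\nabla^{l+1}g_k\|_{L^\infty}\le C_l2^{kl}b,\qquad\|g_k-R'(V)\|_{L^\infty}\lesssim2^{-k}b.
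\end{equation}
The first bound and Bernstein's inequality yield, for all $j\in\mathbb Z$,
\begin{equation}\label{Rj}
\|\Delta_jR(V)\|_{E^p}\le C_l\sum_k\min(1,2^{l(k-j)})\,\mu_k\|\Delta_kV\|_{E^p}.
\end{equation}
For $j<0$ and $l\ge m+d/p$ this gives
\begin{equation}\label{fine}
r_j\le C_m\sum_{k\le0}\kappa_m(j-k)\mu_kb_k.
\end{equation}

For $j\ge0$ we claim that $F_j$ also satisfies \eqref{Rj}, with $b$ in place of $\mu_k$. Only the last sum in \eqref{Fj} has to be considered. Dropping the index on $R^i$, its $k$th term is
\begin{equation}\label{comm}
[\Delta_j\partial_i,g_k]\Delta_kV+(g_k-R'(V))\,\partial_i\Delta_k\Delta_jV.
\end{equation}
The kernel of $\Delta_j\partial_i$ has a bounded first absolute moment. So the commutator has norm $\lesssim\|\nabla g_k\|_{L^\infty}\|\Delta_kV\|_{E^p}$. The second term vanishes unless $|j-k|\le1$, and then its norm is $\lesssim b\|\Delta_kV\|_{E^p}$ by \eqref{gk}. This suffices for $k\ge j-3$.

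For $k\le j-4$, the spectral supports show that \eqref{comm} equals $\Delta_j\partial_i\big((g_k-S_{j-2}g_k)\Delta_kV\big)$. Its norm is at most
\[
C_l\,2^{-jl}\|\nabla^{l+1}g_k\|_{L^\infty}\|\Delta_kV\|_{E^p}\le C_l\,2^{l(k-j)}b\,\|\Delta_kV\|_{E^p}.
\]
This proves the claim. For large $l$, multiply by $2^{j(d/2+1)}$ and sum over $j\ge0$ to obtain (i) for $r_0$.

(ii) Let $\sigma>0$ and $m>\max(\sigma,d/p)$. The sequence $2^{l(\sigma-d/p)}\kappa_m(l)$ is summable and at most $1$, so (i) applies. For $\sigma=0$, use $\|R(V)\|_{L^p}\lesssim b\|V\|_{L^p}$ and $r_0\lesssim b^2$.

(iii) For $j=0$, use $r_0\lesssim b^2$. Let $j<0$. If $\delta<d/p$, then $\mu_k\le2^{k\delta/2}\|V\|_{X^s}$, and $2^{-l\delta}\kappa_m(l)$ is summable. So \eqref{fine} gives $\sum_j2^{-j\delta}r_j\le C_\delta\|V\|_{X^s}^2$, which proves both assertions.

If $\delta\ge d/p$, put $q=2d/\delta$. Then $\max(2,p)\le q\le2p$. By Bernstein's inequality and \eqref{emb},
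\[
2^{-j\delta}r_j\lesssim\|\Delta_jR(V)\|_{L^{q/2}}\lesssim\|V\|_{L^q}^2\lesssim\|V\|_{X^s}^2.
\]
If $\delta<d$, then $1<q/2<\infty$, and so $\|\Delta_jR(V)\|_{L^{q/2}}\to0$ as $j\to-\infty$.
\end{proof}

\begin{remark}\label{RL2}
In \cite{SXZ} the high frequencies are measured by $h=\sum_{j\ge0}2^{j(d/2+1)}\|\Delta_jV\|_{L^2}$, which is bounded for the solutions constructed there. In their range of $p$, the exponent $q$ given by $1/q=1/2-1/p$ satisfies $q\ge\max(p,d)$. Hence $\|\nabla^{l+1}g_k\|_{L^q}\lesssim2^{kl}b$ for $k<0$.

Split $\Delta_jR^0$ as in \eqref{comm}. For $k<0$, estimate the commutators by H\"older's inequality in $L^q\times L^p$, and bound the remaining terms by $b\|\Delta_jV\|_{L^2}$. Step 2 of Lemma \ref{Lblock}, with $L^2$ in place of $E^p$, then gives for every $\sigma\ge d/p$
\[
h(t)\lesssim e^{-ct}+\int_0^te^{-c(t-\tau)}b\,(h+\|V\|_{\BB^\sigma})\,d\tau.
\]
Since $b\to0$, Lemma \ref{Ldecay} shows that $h$ also decays faster than every power of $t$.
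\end{remark}

\section{A solvable model and the proof of Theorem \ref{T3}}\label{aB}

For $u\in\R$ and $v=(\mathbf m,w)\in\R^d\times\R$, consider
\begin{equation}\label{model}
\partial_tu+\dive\mathbf m=0,\qquad\partial_t\mathbf m+\nabla u+\mathbf m=w^2e_1,\qquad\partial_tw+w=0.
\end{equation}
The function $\frac12(u^2+|\mathbf m|^2+w^2)$ is an entropy, [SK] holds, and $A^i_{11}=0$. Near $\xi=0$, direct substitution gives
\[
M(1-M)=|\xi|^2,\qquad\Psi=u-(1-M(D))^{-1}\dive\mathbf m.
\]
Instead of dilating $x$, we lower the frequency threshold. Take $\mathbf m_0=0$, and let $w_0\in\BB^{d/p}$ be small, with spectrum in a sufficiently small ball. Then $\Psi_0=u_0$ and $w=e^{-t}w_0$. Solving the equation for $\Psi$ gives
\[
\Psi(t)=e^{-tM(D)}(u_0-\Phi)+e^{-2t}\Phi,\qquad\widehat\Phi=\frac{i\xi_1\,\widehat{w_0^2}}{(1-M)(2-M)}.
\]
We use two choices of $u_0$. In both, \eqref{small} holds and $\sum_jz_j(t)\lesssim e^{-ct}$ by \eqref{B3}.

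\begin{itemize}
\item If $u_0=\Phi$, then $\Psi_0=\Phi$, while $V$ decays exponentially in $\BB^{d/p}$.
\item If $u_0=0$, then $\Psi_0=0$. By \eqref{bwd} and \eqref{rel}, for $4^{-j-1}\le t\le4^{-j}$ and $j\to-\infty$,
\begin{equation}\label{low}
t^{(\sigma-\sigma_1)/2}\|u(t)\|_{\BB^\sigma}\gtrsim2^{j\sigma_1}\|\Delta_j\Phi\|_{L^p}-o(1).
\end{equation}
\end{itemize}
So both implications of Theorem \ref{T1} fail whenever $\Phi\notin\dot B^{\sigma_1}_{p,\infty}$.

\emph{Proof of (b), and of (a) for $p\le2$.} Let $w_0\ne0$ be a Schwartz function with spectrum in an annulus. Since $\int w_0^2>0$, we have
\[
\|\Delta_j\Phi\|_{L^p}\sim2^{j(1+d/p')}=2^{-j\sigma_*}\qquad(j\to-\infty).
\]
This proves (a). For (b), the choice $u_0=\Phi$ gives $\Psi_0\in\cB^{\sigma_*}_{p,\infty}$ with exponential decay. The choice $u_0=0$ gives $\Psi_0=0$ with a two-sided bound, by Theorem \ref{T1} and \eqref{low}.

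\emph{Proof of (c), and of (a) for $p>2$.} For $0<\beta<d$ and small $\rho$, define $g$ by
\[
\widehat g(\xi)=|\xi|^{\beta-d}\,\big|\log|\xi|\big|^{-2}\chi(\xi/\rho).
\]
Then $\|\Delta_jg\|_{L^p}\lesssim2^{j(\beta-d/p)}|j|^{-2}$, so $g\in\dot B^{d/p-\beta}_{p,1}$. Since $\widehat g\ge0$, for small $\xi$ we have
\[
\widehat{g^2}(\xi)\gtrsim|\xi|^{2\beta-d}\big|\log|\xi|\big|^{-4}.
\]
Let $w_0$ be a small multiple of $g$ or of $g\cos(4\rho x_1)$. In both cases $\widehat{w_0^2}\gtrsim\widehat{g^2}\ge0$. By Bernstein's inequality,
\[
\|\Delta_j\Phi\|_{L^p}\gtrsim2^{-j(1+d/p)}|\partial_1\Delta_j\Phi(0)|\gtrsim2^{-j(1+d/p)}\int\varphi(2^{-j}\xi)\,\xi_1^2\,\widehat{g^2}\,d\xi\gtrsim2^{j(1-d/p+2\beta)}|j|^{-4}.
\]
Hence $\Phi\notin\dot B^{\sigma_1}_{p,\infty}$ if $2\beta<\delta=d/p-1-\sigma_1$.

For (c), take $w_0$ proportional to $g$, with $\max(0,d/p-s')<\beta<\delta/2$. Then $v_0\in X^{s'}$. For (a) with $p>2$ we have $\delta>2d/p$. Take $\beta=d/p$ and $w_0$ proportional to $g\cos(4\rho x_1)$. This function lies in $L^p$ and has spectrum in an annulus.

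\emph{Proof of (d).} By Proposition \ref{Plin}, there are integers $j_l\to-\infty$, at mutual distance at least $4$, and real functions $f_l$ with $\|f_l\|_{L^p}=1$ such that
\[
\|e^{-t_lM(D)}\Delta_{j_l}f_l\|_{L^p}\to\infty,\qquad t_l=4^{-j_l}.
\]
Take $v_0=0$ and $u_0=\eps\sum_l2^{-j_l\sigma_1}\Delta_{j_l}f_l$. Then $\Psi_0=u_0\in\dot B^{\sigma_1}_{p,\infty}$ and $\mathcal E_0\lesssim\eps$. For the linear system, $\Psi(t)=e^{-tM(D)}u_0$ and $z_j(t)\lesssim e^{-ct}$. Applying \eqref{rel} to the three blocks $|j-j_l|\le1$ gives $t_l^{(\sigma-\sigma_1)/2}\|u(t_l)\|_{\BB^\sigma}\to\infty$. \qed

\end{document}
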